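\documentclass[reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hN}{\widehat{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator*{\argmin}{argmin}

\title[A short proof of the Aronson-B\'enilan estimate in the JKO scheme]
{A short proof of the Aronson-B\'enilan / Li-Yau estimate in the JKO scheme in small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short proof of Coudreuse's Aronson-B\'enilan / Li-Yau estimate for the JKO scheme in dimensions $1$ and $2$, with the same exponents, domains, initial data and constants. Each step of the estimate follows from one integration by parts on the graph of the optimal transport map. The argument applies directly to the non-smooth iterates. It needs no regularity theory, no study of boundary points, and no approximation of the initial datum or of the domain.
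\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the time discretization of
\[
    \partial_t \rho = \Delta \rho^m
\]
on a domain $\Omega$ of dimension $d$, with no flux through the boundary. This is the porous-medium equation if $m>1$, the heat equation if $m=1$, and the fast-diffusion equation if $0<m<1$. Following Jordan, Kinderlehrer and Otto \cite{JKO} and Otto \cite{Otto}, it can be viewed as the gradient flow, for the quadratic Wasserstein distance $W_2$, of the entropy
\[
    \E[\eta] = \int_\Omega f(\eta^{ac}) \dd x, \qquad
    f(t) = \begin{cases} \frac{1}{m-1}\,t^m & m \neq 1, \\ t \log t & m = 1. \end{cases}
\]
Here $\eta = \eta^{ac}\dd x + \eta^\perp$ belongs to the set $\PP(\Omega)$ of probability measures with finite second moment, and by convention $\E[\eta] = +\infty$ if $m \geq 1$ and the singular part $\eta^\perp$ is non-zero. Given $\tau>0$ and $\rho_0^\tau = \rho_0 \in \PP(\Omega)$, the JKO scheme is
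\begin{equation}\label{eq:JKO}
    \rho_{k+1}^\tau \in \argmin_{\eta \in \PP(\Omega)} \; \E[\eta] + \frac{1}{2\tau} W_2^2(\eta,\rho_k^\tau).
\end{equation}

In continuous time, the estimate of Aronson and B\'enilan \cite{AB}, which for $m=1$ is that of Li and Yau \cite{LY}, bounds the Laplacian of the pressure $f'(\rho)$ from below:
\[
    \Delta f'(\rho) \geq -\frac{d}{\alpha t}, \qquad \alpha := d(m-1)+2 .
\]
For the JKO scheme with linear diffusion on the torus, Hessian bounds of this type are due to Lee \cite{Lee} and Coudreuse \cite{CouLYH}. Di Francesco and Matthes \cite{DM} obtained an Aronson-B\'enilan estimate for a one-dimensional particle scheme. The closest work to ours is \cite{Cou}, where Coudreuse established the theorem below. Our contribution is a simpler proof of it.

\subsection{Main Result}

Throughout the paper we assume that:
\begin{itemize}
    \item $d \in \{1,2\}$, and $\Omega$ is the torus $\mathbb{T}^d$, a cube, a quarter-space, a half-space (all taken closed), or $\R^d$;
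    \item $m>0$, and moreover $m > 1-\frac{2}{d+2}$ if $\Omega$ is unbounded.
\end{itemize}
In particular $m > 1-\frac2d$, that is, $\alpha>0$. The map $X \mapsto X(1-X)^{-\alpha}$ is then an increasing bijection from $(0,1)$ onto $(0,+\infty)$, so we can define a sequence in $(0,1]$, depending only on $m$ and $d$, by
\begin{equation}\label{eq:X}
    X_1 = 1, \qquad X_{k+1} = (1-X_{k+1})^\alpha X_k .
\end{equation}

\begin{theorem}[Aronson-B\'enilan estimate in the JKO scheme]\label{thm:main}
    Let $\rho_0 \in \PP(\Omega)$ and $\tau>0$. The scheme \eqref{eq:JKO} has a unique solution, which is absolutely continuous for $k\geq1$, and the following hold.
    \begin{enumerate}
        \item For $k \geq 1$, the function $u_k^\tau := \tau f'(\rho_k^\tau) + \frac12|\cdot|^2$ is finite and convex on $\Omega$.
        \item For $k \geq 1$ we have, in the Monge-Amp\`ere sense,
        \[
            \det(D^2 u_k^\tau)^{1/d} \geq 1 - X_k,
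        \]
        and $X_k \sim \frac{1}{\alpha k}$ as $k \to +\infty$.
        \item Let $t_0,\epsilon>0$. If $\tau$ is small enough in terms of $t_0,\epsilon,m,d$, then for all $t \geq t_0$ we have, in the sense of distributions,
        \[
            \Delta f'\big(\rho^\tau_{\lfloor t/\tau \rfloor}\big) \geq -(1+\epsilon)\frac{d}{\alpha t}.
        \]
    \end{enumerate}
\end{theorem}

The proof in \cite{Cou} differentiates the Monge-Amp\`ere equation twice at a minimum point of the Jacobian. It therefore requires smooth positive data, Caffarelli-type regularity up to the boundary of a cube, and separate arguments on faces and at corners. General data and unbounded domains are then reached through stability results for the scheme and for its potentials.

We avoid all of this by changing the unknown. Let $\mu$ and $\rho$ be two consecutive iterates, and set $q = \tau f'(\mu)$, $p = \tau f'(\rho)$ and $u = p+\frac12|\cdot|^2$. Suppose for a moment that they are smooth and that the densities are positive. Since $\rho = \mu(\nabla u)\det D^2u$, the bound $\det D^2 u \geq \Lambda^d$ is equivalent to
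\[
    w := \tau\big(\kappa\, \mu(\nabla u)^m - \rho^m\big) \leq 0, \qquad \kappa := \Lambda^{dm}.
\]
With this choice of power, the gradient of $w$ factorizes:
\[
    \nabla w = \mu(\nabla u)\, D^2u \; V, \qquad V := \kappa \nabla q(\nabla u) - \operatorname{cof}(D^2u)\nabla p .
\]
Hence $\nabla w \cdot V \geq 0$. Cofactor matrices are divergence-free, so $\Div V$ contains no third derivative, and for the right $\Lambda$ it is positive wherever $w>0$. Integrating $w_+ \Div V$ by parts then gives $w \leq 0$. This computation uses only first derivatives of $x$ and $y=\nabla u(x)$. For any convex $u$, both are Lipschitz functions of $z=x+y$, so in the variable $z$ the smoothness assumption can be dropped.

Several ingredients are borrowed. From \cite{Cou} we keep the induction on $k$, the recursion \eqref{eq:X}, and the final algebra, namely the AM-GM inequality combined with a trace identity for $2\times2$ matrices. The variable $z$ is due to Minty \cite{Minty}. It was studied by Alberti and Ambrosio \cite{AA}, and used by McCann, Pass and Warren \cite{MPW} to derive the Jacobian equation. Removing flat boundaries by reflection is also a known device, see for instance Jhaveri \cite{Jha}. Finally, the argument excluding a singular part when $m<1$ is that of Khanh and Santambrogio \cite{KS}, as adapted in \cite{Cou}. No result of \cite{Cou} is assumed.

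\subsection{Structure of the paper}

\begin{itemize}
    \item Section 2 fixes notation and collects classical facts on convex functions.
    \item Section 3 derives the optimality conditions for all exponents and domains at once.
    \item Section 4 contains the integration by parts.
    \item Section 5 deduces Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}

We identify an absolutely continuous measure with its density. For Rademacher's theorem, Lebesgue points, the area formula and the differentiability properties of convex functions, see \cite{EG}.

\subsection{Unfolding the domain}

If $\Omega=\mathbb{T}^d$, represented by $[0,1)^d$, let $G$ be the group of integer translations. Otherwise, let $G$ be the group generated by the reflections in the faces of $\Omega$, which is trivial for $\Omega=\R^d$. In all cases the sets $g\Omega$, $g \in G$, partition $\R^d$ up to a null set, and $G$ either is finite or contains a full lattice of translations. \emph{Functions on $\Omega$ are always extended to $G$-invariant functions on $\R^d$.} For $x,y \in \R^d$ set
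\[
    c(x,y) := \min_{g \in G} \tfrac12 |x-gy|^2 .
\]
On $\Omega\times\Omega$ this is half the squared distance of $\Omega$. For the torus this is the definition. In the other cases it holds because the map folding $\R^d$ onto $\Omega$ is $1$-Lipschitz. Note that $c(\cdot,y)$ is $G$-invariant, and that $\frac12|\cdot|^2 - c(\cdot,y)$ is convex, being a supremum of affine functions.

\subsection{Monge-Amp\`ere measure}

Let $u = p + \frac12|\cdot|^2$ be a finite convex function on $\R^d$. In terms of $p$, the existence of subgradients says that for each $x$ there is $\xi \in \R^d$ such that
\begin{equation}\label{eq:semiconvex}
    p(x') \geq p(x) + \xi\cdot(x'-x) - \tfrac12|x'-x|^2 \qquad \text{for all } x' \in \R^d.
\end{equation}
The Monge-Amp\`ere measure of $u$ is the Borel measure $\MA_u(E) := |\partial u(E)|$. For $\lambda \geq 0$, the inequality $\det(D^2u)^{1/d} \geq \lambda$ holds \emph{in the Monge-Amp\`ere sense} if $\MA_u(E) \geq \lambda^d|E|$ for all Borel sets $E$. We recall the AM-GM inequality for symmetric matrices:
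\begin{equation}\label{eq:AMGM}
    \Tr(AB) \geq d\,(\det A \det B)^{1/d} \qquad \text{if } A,B \succeq 0 .
\end{equation}

\begin{lemma}[Linear form of a Monge-Amp\`ere lower bound]\label{lem:linear}
    If $\det(D^2u)^{1/d} \geq \lambda$ in the Monge-Amp\`ere sense, then for every constant symmetric matrix $A \succeq 0$,
    \[
        \Tr(A\, D^2u) \geq d\lambda (\det A)^{1/d}
    \]
    in the sense of distributions. Hence every mollification of $u$ satisfies this inequality pointwise.
\end{lemma}

\begin{proof}
    The distribution $D^2u$ is a positive semi-definite matrix-valued measure. Let $H$ be the density of its absolutely continuous part. It is classical that $\det H$ is the density of the absolutely continuous part of $\MA_u$, see \cite[Section 4]{McC}. Thus $\det H \geq \lambda^d$ a.e. As $D^2u \succeq H \dd x$, the claim follows from \eqref{eq:AMGM}.
\end{proof}

\subsection{Minty's parametrization}\label{sec:minty}

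Let $u$ and $p$ be as above. We use the following facts from \cite{Minty,Moreau}. Every $z \in \R^d$ has a unique decomposition
\[
    z = S(z) + T(z), \qquad T(z) \in \partial u(S(z)).
\]
The maps $S$ and $T$ are $1$-Lipschitz gradients of convex functions, and $T$ is the gradient of the Moreau envelope $u\circ S + \frac12|T|^2$.

The matrices $M := DS$ and $N := DT$ are therefore defined a.e., symmetric and positive semi-definite. Since $M+N=I$, they are diagonal in a common orthonormal basis at each point. The formula for $T$ gives $\nabla(u \circ S) = T - NT = MT$, that is,
\begin{equation}\label{eq:chain}
    \nabla (p\circ S) = MP \quad \text{a.e.}, \qquad P := T-S .
\end{equation}

Let $u^*$ be the Legendre transform of $u$, and let $U$ be the interior of the convex set $\{u^*<+\infty\}$. The fibers of $S$ and $T$ are $S^{-1}(x) = x+\partial u(x)$ and $T^{-1}(y) = y + \partial u^*(y)$. Convex functions are differentiable a.e.\ in their domain, so the area formula gives, for Borel $\zeta \geq 0$,
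\begin{equation}\label{eq:area}
\begin{aligned}
    \int_{\R^d} \zeta \det M \dd z &= \int_{\R^d} \zeta(x+\nabla u(x)) \dd x, \\
    \int_{\R^d} \zeta \det N \dd z &= \int_U \zeta(y+\nabla u^*(y)) \dd y .
\end{aligned}
\end{equation}
For $\zeta = \mathbf{1}_E\circ S$, with $E$ a Borel set, this becomes
\begin{equation}\label{eq:volumes}
    |E| = \int_{S^{-1}(E)} \det M \dd z, \qquad \MA_u(E) = \int_{S^{-1}(E)} \det N \dd z .
\end{equation}

Finally, let $\hM$ and $\hN$ be the cofactor matrices of $M$ and $N$, equal to $1$ if $d=1$. Their columns are bounded and divergence-free in the sense of distributions: for $d=2$, those of $\hM$ are $(\partial_2S_2,-\partial_1S_2)$ and $(-\partial_2S_1,\partial_1S_1)$. Hence, for every locally Lipschitz vector field $Z$,
\begin{equation}\label{eq:piola}
    \Div(\hM Z) = \Tr(\hM\, DZ), \qquad \Div(\hN Z) = \Tr(\hN\, DZ)
\end{equation}
in the sense of distributions.

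\section{The JKO Scheme}

In this section we fix $\mu \in \PP(\Omega)$ and consider a single step:
\begin{equation}\label{eq:step}
    \min_{\eta \in \PP(\Omega)} \; \tau\E[\eta] + \tfrac12 W_2^2(\eta,\mu).
\end{equation}

\subsection{Existence}

We include the standard argument for completeness. It relies on the narrow lower semi-continuity of $W_2$, and on that of $\E$ among finite positive measures on a compact set \cite[Proposition 7.7]{San}.

\begin{proposition}[Existence of a minimizer]\label{prop:existence}
    Problem \eqref{eq:step} has a minimizer, and $f(\rho^{ac}) \in L^1(\Omega)$ for every minimizer $\rho$.
\end{proposition}

\begin{proof}
    Choose $s \in (0,2)$ such that $\omega(x) := f^*(-1-|x|^s)$ is integrable on $\Omega$. Any $s$ works unless $m<1$ and $\Omega$ is unbounded. In that case $\omega = C(1+|x|^s)^{-m/(1-m)}$ and $\frac{2m}{1-m}>d$, so $s$ close to $2$ works. By Fenchel's inequality,
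    \begin{equation}\label{eq:fenchel}
        f(\eta^{ac}) \geq -(1+|x|^s)\,\eta^{ac} - \omega \qquad \text{on } \Omega.
    \end{equation}
    Since $s<2$ and $W_2^2(\eta,\mu) \geq \frac12\int|x|^2\dd\eta - C$, the infimum is finite and a minimizing sequence $(\eta_n)$ has bounded second moments. A subsequence converges narrowly to some $\rho \in \PP(\Omega)$. If $\Omega$ is compact, $\rho$ is a minimizer by lower semi-continuity. Otherwise, the restrictions of $\eta_n$ to $\{|x| \leq R\}$ converge narrowly to that of $\rho$ for all but countably many $R$. By \eqref{eq:fenchel}, the contribution of $\{|x|>R\}$ to $\E[\eta_n]$ is at least $-o(1)$ as $R \to +\infty$, uniformly in $n$. So $\E[\rho] \leq \liminf \E[\eta_n]$, and $\rho$ is again a minimizer. The last claim follows from \eqref{eq:fenchel} and $\E[\rho]<+\infty$.
\end{proof}

\subsection{Optimality conditions}

We perturb the transport plan rather than its marginal. In this way neither duality nor boundedness of $\Omega$ is needed.

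\begin{theorem}[Optimality conditions]\label{thm:optimality}
    Every minimizer $\rho$ of \eqref{eq:step} has a continuous density, and $u := \tau f'(\rho) + \frac12|\cdot|^2$ is finite and convex on $\R^d$. If $\mu$ is absolutely continuous, then for all Borel $\zeta \geq 0$,
    \begin{equation}\label{eq:push}
        \int_{\R^d} \zeta(\nabla u)\, \rho \dd x = \int_{\R^d} \zeta\, \mu \dd y .
    \end{equation}
\end{theorem}

\begin{proof}
    Let $\gamma$ be an optimal plan from $\rho$ to $\mu$. Write $r = \rho^{ac}$ and $p_0 = \tau f'(r)$, where $f'(0) = -\infty$ if $m \leq 1$. If $\rho^\perp \neq 0$, which requires $m<1$, redefine $p_0 := 0$ on a Lebesgue-null Borel set carrying $\rho^\perp$. Since $tf'(t)$ equals $mf(t)$ or $f(t)+t$, we have $p_0 \in L^1(\rho)$.
    \begin{itemize}
        \item \textbf{Step 1: Moving mass to a ball.} Let $A \subset \Omega\times\Omega$ be a bounded Borel set with $\gamma(A)>0$. Denote the marginals of $\gamma|_A$ by $\theta\rho$ and $\nu$, where $0\leq\theta\leq1$. Let $\beta$ be the uniform probability density on a ball $B \subset \Omega$. For $0<t\leq1$, the plan $\gamma - t\gamma|_A + t\beta\otimes\nu$ has second marginal $\mu$. Its first marginal has singular part at most $\rho^\perp$, and absolutely continuous part $r+th$ with $h := \gamma(A)\beta - \theta r$. By minimality,
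        \[
            0 \leq \tau\int_\Omega \frac{f(r+th)-f(r)}{t} \dd x + \int_A \Big( \fint_B c(x',y) \dd x' - c(x,y) \Big) \dd\gamma .
        \]
        The difference quotient is integrable for $t=1$, because $h$ has bounded support and $|f(r+h)| \leq C(1+|f(r)|)$. By convexity it decreases to $f'(r)h$ as $t \downarrow 0$, this product being $0$ where $h=0$. By monotone convergence $p_0h$ is integrable, so that $p_0 \in L^1(B)$, and
        \[
            \int_A \big(p_0(x) + c(x,y)\big) \dd\gamma \leq \int_A \fint_B \big(p_0(x') + c(x',y)\big) \dd x' \dd\gamma .
        \]
        As $A$ is arbitrary, the integrands are ordered $\gamma$-a.e. Apply this to the countably many balls with rational center and radius, and let them shrink to a Lebesgue point $x'$ of $p_0$. We obtain a set $\Gamma$ of full $\gamma$-measure, on which $p_0(x)$ is finite, such that for a.e.\ $x' \in \Omega$,
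        \begin{equation}\label{eq:compare}
            p_0(x) + c(x,y) \leq p_0(x') + c(x',y) \qquad \text{for all } (x,y) \in \Gamma .
        \end{equation}

        \item \textbf{Step 2: Convexity.} Define a $G$-invariant function on $\R^d$ by
        \[
            p(x') := \max\Big\{ \tau f'(0),\ \sup_{(x,y)\in\Gamma} \big( p_0(x) + c(x,y) - c(x',y) \big) \Big\}.
        \]
        Then $u := p+\frac12|\cdot|^2$ is convex, and $p \leq p_0$ a.e.\ by \eqref{eq:compare}. So $u$ is finite a.e., hence finite and continuous everywhere. Conversely, $p \geq p_0$ holds $\rho$-a.e., as we see by taking $x'=x$. It also holds a.e.\ on $\{r=0\}$, where $p_0 = \tau f'(0)$. Therefore $p = \tau f'(r)$ a.e.

        \item \textbf{Step 3: No singular part.} Let $m<1$, so that $p \leq 0$ on $\R^d$, and suppose $p(x)=0$ at some point. Taking $x' = x+\xi$ in \eqref{eq:semiconvex} shows that $\xi=0$. Hence $|p(x')| \leq \frac12|x'-x|^2$, which means $r(x') \geq C|x'-x|^{-2/(1-m)}$ a.e., with $C>0$. Since $\frac{2}{1-m}>d$, this contradicts $r \in L^1_{loc}(\R^d)$. Thus $p<0$ everywhere. But $p \geq p_0 = 0$ holds $\rho^\perp$-a.e., so $\rho^\perp=0$. For every $m$, it follows that $\rho$ has the continuous density $(f')^{-1}(p/\tau)$.

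        \item \textbf{Step 4: The transport map.} For $\gamma$-a.e.\ $(x,y) \in \Gamma$, the function $p$ is differentiable at $x$ and $p(x) = p_0(x)$. By definition of $p$, the point $x$ then minimizes $p + c(\cdot,y)$ on $\R^d$. It therefore minimizes $p + \frac12|\cdot-gy|^2$, where $g \in G$ realizes $c(x,y)$, and so $\nabla u(x) = gy$. It follows that $\int_\Omega \bar\zeta(\nabla u)\dd\rho = \int_\Omega \bar\zeta \dd\mu$ for the $G$-invariant function $\bar\zeta := \sum_{g \in G} \zeta\circ g$. This is \eqref{eq:push}, since the sets $g\Omega$ tile $\R^d$ and the invariance of $p$ gives $g\circ\nabla u = \nabla u\circ g$. \qedhere
    \end{itemize}
\end{proof}

In particular, restricting \eqref{eq:step} to absolutely continuous measures does not change its minimizers. As $f$ is strictly convex and $W_2^2(\cdot,\mu)$ is convex, the minimizer is unique.

\section{One-Step Improvement of the Monge-Amp\`ere lower bound}

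Fix $k \geq 1$, and write $\mu = \rho_k^\tau$, $\rho = \rho_{k+1}^\tau$, $q = \tau f'(\mu)$ and $p = \tau f'(\rho)$. By Theorem \ref{thm:optimality}, both densities are continuous, the functions $v = q+\frac12|\cdot|^2$ and $u = p + \frac12|\cdot|^2$ are finite and convex on $\R^d$, and \eqref{eq:push} holds.

\begin{theorem}[One-step improvement]\label{thm:onestep}
    Let $\lambda \in [0,1)$ and $\Lambda \in (0,1)$ satisfy $1-\Lambda = \Lambda^\alpha(1-\lambda)$. Then, in the Monge-Amp\`ere sense on $\R^d$,
    \[
        \det(D^2v)^{1/d} \geq \lambda \quad \Longrightarrow \quad \det(D^2u)^{1/d} \geq \Lambda .
    \]
\end{theorem}

\begin{proof}
    Let $S,T,M,N,P,U$ be associated with $u$ as in Section \ref{sec:minty}, and set
    \[
        a := (\det M)^{1/d}, \quad b := (\det N)^{1/d}, \quad \kappa := \Lambda^{dm}, \quad w := \tau\big(\kappa\,\mu(T)^m - \rho(S)^m\big).
    \]
    \begin{itemize}
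        \item \textbf{Step 1: The Jacobian equation.} By \eqref{eq:push}, the convex set $\{u^*<+\infty\}$ contains almost every point of the open set $\{\mu>0\}$. Hence $\{\mu>0\} \subset U$, and $u^*$ is differentiable $\mu$-a.e. By \eqref{eq:push} again, $\nabla u^*(\nabla u(x)) = x$ for $\rho$-a.e.\ $x$, and for Borel $\zeta \geq 0$,
        \[
            \int_{\R^d} \zeta(x+\nabla u(x))\,\rho(x) \dd x = \int_U \zeta(y+\nabla u^*(y))\,\mu(y) \dd y .
        \]
        In view of \eqref{eq:area}, this says that
        \begin{equation}\label{eq:jacobian}
            \rho(S)\det M = \mu(T)\det N \qquad \text{a.e.}
        \end{equation}

        \item \textbf{Step 2: A sum of squares.} Let $q_\delta$ be a mollification of $q$, and let $Q_\delta := (\nabla q_\delta)\circ T$. Since $q$ is locally Lipschitz, $Q_\delta$ has a weak limit $Q$ in $L^2_{loc}$ along some sequence $\delta\to0$. Passing to the limit in $\nabla(q_\delta\circ T) = NQ_\delta$ gives $\nabla(q\circ T) = NQ$. Set
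        \[
            V_\delta := \kappa \hM Q_\delta - \hN P, \qquad V := \kappa \hM Q - \hN P ,
        \]
        so that $V_\delta \rightharpoonup V$ in $L^2_{loc}$.

        The function $f^*$ is $C^1$ on $\R$ if $m\geq1$, and on $(-\infty,0)$ if $m<1$. It satisfies $f^*(f'(t)) = t^m$ and $(f^*)'(f'(t)) = t$. Thus $w = \tau\kappa f^*(q(T)/\tau) - \tau f^*(p(S)/\tau)$ is locally Lipschitz, and by \eqref{eq:chain},
        \[
            \nabla w = \kappa\,\mu(T) NQ - \rho(S) MP \qquad \text{a.e.}
        \]
        At a given point, take an orthonormal basis in which $M,N,\hM,\hN$ are diagonal, with entries $M_i,N_i,\hM_i,\hN_i \geq 0$. Equation \eqref{eq:jacobian} reads $\rho(S)M_i\hM_i = \mu(T)N_i\hN_i$ for each $i$. Therefore
        \begin{equation}\label{eq:square}
        \begin{aligned}
            \nabla w\cdot V &= \sum_i \big(\kappa\,\mu(T)N_iQ_i - \rho(S)M_iP_i\big)\big(\kappa\hM_iQ_i - \hN_iP_i\big) \\
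            &= \sum_i \Big( \kappa\sqrt{\mu(T)N_i\hM_i}\; Q_i - \sqrt{\rho(S)M_i\hN_i}\; P_i \Big)^2 \geq 0 .
        \end{aligned}
        \end{equation}

        \item \textbf{Step 3: The divergence.} We have $DP = N-M$ and $DQ_\delta = (D^2v_\delta(T) - I)N$, where $v_\delta$ is the mollification of $v$. Apply \eqref{eq:piola}, and then Lemma \ref{lem:linear} with $A = N\hM \succeq 0$:
        \begin{align*}
            \Div V_\delta &= \kappa\Tr\big(N\hM D^2v_\delta(T)\big) - \kappa\Tr(\hM N) + \Tr(\hN M) - d\,b^d \\
            &\geq d\kappa\lambda\, a^{d-1}b - \kappa\Tr(\hM N) + \Tr(\hN M) - d\,b^d .
        \end{align*}
        If $d=1$, then $\alpha = m+1$ and $\kappa(1-\lambda) = \Lambda^{-1}-1$, so the last line equals $a - b/\Lambda$. If $d=2$, then $\alpha=2m$ and $\kappa(1-\lambda) = 1-\Lambda$. Moreover,
        \begin{equation}\label{eq:dim2}
            \Tr(\hN M) = M_1N_2+M_2N_1 = \Tr(\hM N),
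        \end{equation}
        and this number is at least $2ab$. As $\kappa<1$, we get $\Div V_\delta \geq 2(\kappa\lambda+1-\kappa)ab - 2b^2 = 2b(\Lambda a - b)$. In both dimensions,
        \begin{equation}\label{eq:div}
            \Div V_\delta \geq F := d\,\Lambda^{d-2}\, b^{d-1}(\Lambda a - b) \qquad \text{a.e.}
        \end{equation}

        \item \textbf{Step 4: The test function.} Fix $\epsilon>0$. If $G$ contains a lattice $L$, then $S(z+2e) = S(z)+e$ and $T(z+2e) = T(z)+e$ for $e \in L$. In this case $w$, $V_\delta$ and $F$ are defined on the compact torus $\mathcal{D} := \R^d/2L$.

        If $G$ is finite, we set $\mathcal{D} := \R^d$ and check that $(w-\epsilon)_+$ has compact support. It vanishes outside $T^{-1}(K)$, where $K := \{\mu \geq 2\sigma\}$ and $\sigma>0$ is given by $\tau\kappa(2\sigma)^m = \epsilon$. Define $R>0$ by $\frac12R^2 = \tau f'(2\sigma) - \tau f'(\sigma)$. For $y \in K$, inequality \eqref{eq:semiconvex} applied to $q$ shows that $\mu \geq \sigma$ on half of the ball $B_R(y)$. Since $\mu \in L^1(\R^d)$, the set $K$ is bounded, and so it is a compact subset of $U$. Hence $\partial u^*(K)$ is bounded, and so is $T^{-1}(K) \subset K + \partial u^*(K)$.

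        \item \textbf{Step 5: Integration by parts.} The function $(w-\epsilon)_+$ is Lipschitz with compact support in $\mathcal{D}$, while $V_\delta$ and its divergence are locally bounded. By \eqref{eq:div} and \eqref{eq:square},
        \[
            \int_{\mathcal{D}} (w-\epsilon)_+ F \leq -\int_{\mathcal{D}\cap\{w>\epsilon\}} \nabla w\cdot V_\delta
            \ \xrightarrow[\delta\to0]{}\ -\int_{\mathcal{D}\cap\{w>\epsilon\}} \nabla w\cdot V \leq 0 .
        \]
        On $\{w>0\}$ we have $\rho(S) < \Lambda^d\mu(T)$, and $b = (\rho(S)/\mu(T))^{1/d}a$ by \eqref{eq:jacobian}. So $F \geq 0$ a.e.\ on this set, with strict inequality where $\rho(S)a>0$. As $\epsilon$ is arbitrary, we conclude that $w \leq 0$ a.e.\ on $\{\rho(S)a>0\}$. At such points \eqref{eq:jacobian} gives $\mu(T)>0$ and then $b \geq \Lambda a$. This last inequality is trivial where $a=0$, so
        \[
            \det N \geq \Lambda^d\det M \qquad \text{a.e.\ on } \{\rho(S)>0\}.
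        \]
        By \eqref{eq:volumes}, $\MA_u(E) \geq \Lambda^d|E|$ for every Borel set $E \subset \{\rho>0\}$.

        It remains to consider $E \subset \{\rho=0\}$, which is empty unless $m>1$. In that case $u \geq \frac12|\cdot|^2$ with equality on $E$. Hence $x \in \partial u(x)$ for all $x \in E$, and $\MA_u(E) \geq |E| \geq \Lambda^d|E|$. \qedhere
    \end{itemize}
\end{proof}

\begin{remark}
    The restriction on the dimension comes from Step 3: the two traces in \eqref{eq:dim2} are in general different when $d \geq 3$.
\end{remark}

\section{Proof of the main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Existence, uniqueness, absolute continuity and point (1) were proved in Section 3.
    \begin{itemize}
        \item \textbf{The Monge-Amp\`ere bound.} For $k=1$ there is nothing to prove, since $X_1=1$. By \eqref{eq:X}, Theorem \ref{thm:onestep} applies with $\lambda = 1-X_k$ and $\Lambda = 1-X_{k+1}$. By induction, the bound holds on $\R^d$, hence on $\Omega$, for all $k \geq 1$.

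        \item \textbf{Behavior of $X_k$.} By \eqref{eq:X} the sequence decreases. Its limit solves $X = (1-X)^\alpha X$, and is therefore $0$. Consequently
        \[
            \frac{1}{X_{k+1}} - \frac{1}{X_k} = \frac{1-(1-X_{k+1})^\alpha}{X_{k+1}} \longrightarrow \alpha ,
        \]
        and summing gives $kX_k \to 1/\alpha$. This completes point (2).

        \item \textbf{The Laplacian bound.} Lemma \ref{lem:linear} with $A=I$ gives $\Delta u_k^\tau \geq d(1-X_k)$, that is, $\Delta f'(\rho_k^\tau) \geq -dX_k/\tau$. Choose $k_0 \geq 1$ such that $(k+1)X_k \leq (1+\epsilon)/\alpha$ for all $k \geq k_0$. If $\tau \leq t_0/k_0$ and $t \geq t_0$, then $k = \lfloor t/\tau\rfloor$ satisfies $k \geq k_0$ and $t < (k+1)\tau$. Hence $X_k/\tau \leq (1+\epsilon)/(\alpha t)$, which proves point (3). \qedhere
    \end{itemize}
\end{proof}

\end{document}
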